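\documentclass[aps,prl,reprint]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{bm}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\uvect}[1]{\hat{\boldsymbol{#1}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Optimal amplification of the quantum phase from classical rotation of a single spin}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Turning a crystal changes the phase of a spin inside it. Unaided by magnetic transduction or ancillary spins, the measured effect has been at most two cycles of phase per revolution. Here we show theoretically that a single nitrogen-vacancy electron spin, refocused by microwave pulses of alternating helicity and total area $N\pi$, acquires a phase of $2N$ times the rotation angle. The multiplier is an integer independent of the tilt of the spin axis, and the angle error caused by a static magnetic field falls as $N^{-2}$. We prove that this multiplier is the largest possible. For any coherent two-level drive of area $A$, with arbitrary shape, polarization and detuning, the square root of the Fisher information integrated over one revolution is at most $4A$. This sharpens the usual Heisenberg bound of $2\pi A$, and our sequence attains it exactly. Pulse strengths and interrogation times already used with rotating diamonds would give 200 fringes per revolution.
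\end{abstract}
\maketitle

A state of angular momentum $m$ acquires a phase $m\phi$ when it is turned through an angle $\phi$. This rule makes every spin a rotation sensor, and it suggests that a single electron must be a poor one. The nitrogen-vacancy (NV) center in diamond~\cite{doherty} allows the question to be tested, since its spin axis is locked to a crystal that can be turned appreciably within the coherence time. A driven spin, however, can also pass angular momentum from the driving field to the crystal, and can do so many times. In this work we use that transfer to multiply the rotational phase of one NV spin by a large integer while suppressing its magnetic phase. We then find the exact limit on such multiplication, over all waveforms, and show that our sequence reaches it.

Rotational phases of NV spins were proposed as a basis for gyroscopy in Refs.~\cite{maclaurin,ledbetter}. Wood \emph{et al.}~\cite{wood} observed one in a single electron spin, using a spin echo to isolate the part of the microwave phase that is nonlinear in the rotation angle. They identified drifting transverse magnetic fields as a particular difficulty. Jin \emph{et al.} later detected the Berry phase as a resonance shift in levitated diamonds~\cite{jin}, and nuclear-spin gyroscopes have been demonstrated~\cite{soshenko,jarmola}. None of these phases exceeds two cycles per revolution. Much larger responses have been predicted for nuclear spins, from driven three-dimensional rotation~\cite{zhang} or from hyperfine-enhanced coupling to a laboratory magnetic field~\cite{wang,xiao}. The latter gain is confined to small tilts, and it amplifies transverse field noise along with the signal~\cite{xiao}.

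We keep the setting of Ref.~\cite{wood}: one electron spin, with the angle entering only through the microwave coupling. The obstacle is that a drive of fixed polarization makes rotation look like a detuning, so that pulses which refocus one also refocus the other. We remove it by reversing the microwave helicity from pulse to pulse. The idea of alternating two drives comes from large-momentum-transfer atom interferometry~\cite{mcguirk,rudolph} and from magnetic resonance imaging with radiofrequency phase gradients~\cite{sharp}, where it multiplies a phase proportional to position. By analogy with photonic gears~\cite{dambrosio}, we call the rotational version a spin gear. To our knowledge, neither this sequence for a rotating spin nor the limit in Eq.~(\ref{eq:bound}) below has been given before.

Consider a diamond turned through $\phi(t)$ about $z$, with the NV axis tilted from $z$ by $0<\theta\le\pi/2$. A weak bias field isolates the states $|g\rangle=|m_S=0\rangle$ and $|e\rangle=|m_S=-1\rangle$. We take it along $z$ as in Ref.~\cite{wood}, or fixed to the crystal if $\theta$ is close to $\pi/2$. A general microwave field is $\mathrm{Re}[e^{-i\omega t}\sum_q b_q(t)\bm\epsilon_q]$, with $\bm\epsilon_0=\uvect z$ and $\bm\epsilon_{\pm1}=(\uvect x\pm i\uvect y)/\sqrt2$. Passing to the crystal frame multiplies the spin-1 operator $\bm\epsilon_q\cdot\bm S$ by $e^{iq\phi}$. With $\hbar=1$ and $\sigma_z=|e\rangle\langle e|-|g\rangle\langle g|$, the rotating-wave Hamiltonian is therefore
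\begin{equation}
H=\frac{\Delta(t)}{2}\sigma_z+\frac12\Big[\sum_{q=-1}^{1}\Omega_q(t)e^{iq\phi(t)}|e\rangle\langle g|+\text{H.c.}\Big].
\label{eq:H}
\end{equation}
Here $\Omega_q=\gamma d_qb_q$, $\gamma$ is the gyromagnetic ratio, and $d_q=\langle e|\bm\epsilon_q\cdot\bm S|g\rangle$ takes the values
\begin{equation}
d_{\pm1}=\frac{\cos\theta\mp1}{2},\qquad d_0=-\frac{\sin\theta}{\sqrt2}.
\label{eq:d}
\end{equation}
The detuning $\Delta$ contains thermal and Zeeman shifts and the Berry term $\dot\phi\cos\theta$.

Prepare $|g\rangle$ and apply short pulses at times $0=t_0<\dots<t_N=T$, with $N$ even. The first and last are $\pi/2$ pulses and the rest are $\pi$ pulses, so the total area is $N\pi$. Let $\psi_j$ be the argument of the sum in Eq.~(\ref{eq:H}) during pulse $j$. The final population of $|g\rangle$ is $P=\cos^2(\Phi/2)$, where (see the Supplementary Material)
\begin{equation}
\Phi=\sum_{j=0}^{N-1}(-1)^j(\psi_j-\psi_{j+1})-\int_0^Ty(t)\Delta(t)\,dt
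\label{eq:phase}
\end{equation}
and $y=(-1)^j$ between $t_j$ and $t_{j+1}$.

A fixed linear polarization at an angle $\theta_\text{mw}$ to $z$ gives $\psi_j=\phi_\text{eff}(t_j)$, where $\phi_\text{eff}$ is the argument of $\sin\theta_\text{mw}(\cos\theta\cos\phi-i\sin\phi)-\cos\theta_\text{mw}\sin\theta$. For $N=2$ this reproduces the signal of Ref.~\cite{wood}. For any $N$ it gives $\Phi=-\int y\,(\dot\phi_\text{eff}+\Delta)\,dt$, so rotation and magnetic noise pass through the same filter. The complex number defining $\phi_\text{eff}$ traces an ellipse once per revolution, and the argument of a point circling a convex curve has total variation at most $2\pi$. Including the Berry term, the rotational phase gathered within one revolution is thus at most $2\pi(1+\cos\theta)$, however many pulses are used.

The gear instead applies pulse $j$ in the channel $q=(-1)^j$. We set the generator phases so that $\arg\Omega_q=-q\alpha(t)$, where $\alpha$ is a programmable reference angle. Writing $\xi=\phi-\alpha$, we have $\psi_j=(-1)^j\xi(t_j)$. The two alternating signs in Eq.~(\ref{eq:phase}) now cancel:
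\begin{equation}
\Phi=\sum_{j=0}^{N-1}\big[\xi(t_j)+\xi(t_{j+1})\big]-\int_0^Ty\Delta\,dt .
\label{eq:gear}
\end{equation}
This holds for any motion about $z$. From here on the pulses are equally spaced. For uniform rotation and constant $\Delta$,
\begin{equation}
\Phi=2N\xi(T/2),\qquad P=\cos^2[N\xi(T/2)].
\label{eq:fringe}
\end{equation}
There are $2N$ evenly spaced, full-contrast fringes per revolution. The tilt $\theta$ sets the pulse durations but does not enter the phase, and the durations no longer depend on $\phi$. Since $\Phi=2N\xi(0)+NT\dot\xi$, the phase linear in time, which an ordinary echo removes, is kept and multiplied. Physically, one arm of the interferometer repeatedly absorbs one helicity and emits the other, while the second arm does the reverse. The two arms deliver opposite angular momenta to the crystal.

The magnetic phase is still refocused. At rotation rate $\omega_r$, a weak static field and a temperature offset give $\Delta=\Delta_0+\Delta_1\cos(\omega_rt+\text{const})$, with $\Delta_1=\gamma B_\perp\sin\theta$. Summing a geometric series gives $\int_0^Tye^{i\omega_rt}dt=(1-e^{i\omega_rT})\tan(\omega_rT/2N)/\omega_r$. The offset $\Delta_0$ drops out, and the error in the inferred angle obeys
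\begin{equation}
|\delta\xi|\le\frac{\Delta_1}{N\omega_r}\left|\sin\frac{\omega_rT}{2}\,\tan\frac{\omega_rT}{2N}\right|.
\label{eq:reject}
\end{equation}
It falls as $N^{-2}$ at fixed $T$, and vanishes for $N\ge4$ when $T$ is one rotation period.

Short, perfect pulses are not essential. If $\alpha$ follows the known part of the rotation so that $\xi$ is constant, Eq.~(\ref{eq:fringe}) is exact for resonant pulses of any length. With fixed amplitude errors and constant detuning, we show in the Supplementary Material that
\begin{equation}
P=1-C(\xi)\sin^2[N\lambda(\xi)/2],
\label{eq:finite}
\end{equation}
where neither $C$ nor $\lambda$ depends on $N$ at fixed pulse spacing. Suppose each $\pi$ pulse fails to flip the spin with probability at most $p$. At $\xi=\pm\pi/4$, where successive pulse axes are perpendicular as in XY decoupling~\cite{gullion}, the gain $N|\lambda'|$ lies between $2N(1-p)$ and $2N$. The contrast $C$ there is at least the flip probability of a single echo, which is ideally one. Moreover, $P$ is exactly even in $\xi$, so the midpoint between corresponding fringes near $\pm\pi/4$ is not shifted by these errors.

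Could shaped pulses, simultaneous polarizations or frequency sweeps do better? Let the motion be $\phi(t)=\phi+f(t)$, where $f$ is given and the constant $\phi$ is to be measured. We absorb $e^{iqf(t)}$ into $\Omega_q$, and allow $\Omega_q(t)$ and $\Delta(t)$ to be any bounded, piecewise continuous functions that do not depend on $\phi$. The last condition excludes magnetic transduction. If $U(\phi)$ is the propagator, the signal is $P(\phi)=|\langle g|U|g\rangle|^2$ and its Fisher information is $F=P'^2/[P(1-P)]$. We will prove that every such sequence satisfies
\begin{gather}
L\equiv\int_0^{2\pi}\!\sqrt{F(\phi)}\,d\phi\le4\mathcal A,\label{eq:bound}\\
\mathcal A=\min\{A_++A_-,\;A_0+2A_-,\;A_0+2A_+\},\nonumber
\end{gather}
where $A_q=\int_0^T|\Omega_q|\,dt$ is the area in channel $q$. In particular, $\mathcal A$ is at most the total area. The statistical length $L$ measures how many orientations the sequence can resolve around the circle~\cite{wootters}.

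The standard Heisenberg bound states that $\sqrt F$ is at most the time integral of the spectral width of $\partial_\phi H$~\cite{boixo,pang}. It gives $\sqrt F\le A_++A_-$, and hence only $L\le2\pi(A_++A_-)$. Like the recent speed limit for charge pumping in Ref.~\cite{pump}, it rests on the largest instantaneous rate of transfer. The smaller constant in Eq.~(\ref{eq:bound}) arises because that rate cannot be sustained at all angles together.

We begin the proof by fixing $r\in\{-1,0,1\}$ and rephasing $|e\rangle$ so that $e^{iq\phi}$ in Eq.~(\ref{eq:H}) becomes $e^{i(q-r)\phi}$. This leaves $P$ unchanged. It suffices to show $L\le4\mathcal A_r$ with $\mathcal A_r=\sum_q|q-r|A_q$, since these are the three entries of $\mathcal A$. As in amplitude estimation~\cite{brassard}, we convert the population into an eigenphase by forming
\begin{equation}
W=\sigma_zU^\dagger\sigma_zU\in SU(2),\qquad \tfrac12\Tr W=2P-1 .
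\end{equation}
The eigenvalues of $W$ are $e^{\pm i\Lambda}$ with $\Lambda=\arccos(2P-1)$, so $|\Lambda'|=\sqrt F$. The operator $W$ is generated by $H(t)$ followed by $-\sigma_zH(T-t)\sigma_z$. Hence $W^n$ is the propagator of a sequence of the same form, with areas $2nA_q$. We now let $H$ denote the Hamiltonian of this long sequence and $V(t)$ its propagator.

Next we treat all angles at once, letting $H$ and $V$ act by multiplication on square-integrable spinor functions of $\phi$. The Fourier modes $e^{i\ell\phi}$ form an angular momentum ladder. Let $\Pi$ project onto $\ell\ge0$, put $\bar\Pi=1-\Pi$, and let $\Gamma=\Pi H\bar\Pi$ be the coupling across this cut. Channel $q$ contributes $|\Omega_q|/2$ times a partial isometry of rank $|q-r|$ to $\Gamma$, and the detuning contributes nothing. The trace norm therefore obeys
\begin{equation}
\|\Gamma\|_1\le\tfrac12\sum_q|q-r||\Omega_q|,\qquad\int\|\Gamma\|_1dt\le n\mathcal A_r.
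\label{eq:cut}
\end{equation}

Define $Q=V\bar\Pi V^\dagger$, $X=\Pi Q\Pi$ and $K=\bar\Pi Q\Pi$. The eigenvalues of $X$ lie in $[0,1]$ and are probabilities of having crossed the cut. The operator $Q-\bar\Pi$ starts at zero and obeys the von Neumann equation with the finite-rank source $-i[H,\bar\Pi]$. Thus $X=\Pi(Q-\bar\Pi)\Pi$ is trace class and piecewise differentiable in trace norm. From $\dot Q=-i[H,Q]$ and $Q^2=Q$,
\begin{align}
\dot X&=-i[\Pi H\Pi,X]-i(\Gamma K-K^\dagger\Gamma^\dagger),\nonumber\\
K^\dagger K&=X-X^2 .
\end{align}
For a real polynomial $h$ with $h(0)=0$, the commutator drops out of $\Tr[h'(X)\dot X]$, leaving
\begin{align}
\frac{d}{dt}\Tr h(X)&=2\,\mathrm{Im}\Tr[\Gamma Kh'(X)]\nonumber\\
&\le\|\Gamma\|_1\max_{0\le s\le1}2\sqrt{s(1-s)}\,|h'(s)| .
\label{eq:rate}
\end{align}
Choose $h'(s)=\sum_{k=0}^M4^{-k}\binom{2k}{k}(2s-1)^{2k}$. This is a partial sum of a series of nonnegative terms converging to $1/[2\sqrt{s(1-s)}]$. The maximum in Eq.~(\ref{eq:rate}) is therefore at most one, and $h(1)\to\pi/2$ as $M\to\infty$. Writing $X_n$ for the final value of $X$, Eq.~(\ref{eq:cut}) gives
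\begin{equation}
\Tr h(X_n)\le n\mathcal A_r .
\label{eq:upper}
\end{equation}
In the limit $h(s)\to\arcsin\sqrt s$ this is a speed limit for the sum of the principal angles between two subspaces. That sum is a known metric~\cite{qiu}, and a speed limit for the largest angle is given in Ref.~\cite{albeverio}.

It remains to count the states that cross. A wave packet near $\phi$, in the appropriate eigenstate of $W$, is moved up the ladder by $n|\Lambda'(\phi)|$ steps. The packets that cross the cut fill a phase-space area $nL$, and so number $nL/2\pi$. In the Supplementary Material we construct these states and prove that
\begin{equation}
\liminf_{n\to\infty}\frac1n\Tr h(X_n)\ge h(1)\frac{L}{2\pi}.
\label{eq:lower}
\end{equation}
Combining Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) and letting $M\to\infty$ gives $L\le4\mathcal A_r$, which proves Eq.~(\ref{eq:bound}). The repetitions are only a device of the proof, and the bound applies to one run of any finite sequence.

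The gear has $A_\pm=N\pi/2$, $\mathcal A=N\pi$ and $\sqrt F=2N$ at all angles, so it meets Eq.~(\ref{eq:bound}) with equality. This makes it optimal in several senses. A fringe over which $P$ swings between $(1\pm\mathcal V)/2$ and back contributes at least $4\arcsin\mathcal V$ to $L$. The number $G$ of such fringes per revolution is therefore limited by
\begin{equation}
G\le\mathcal A/\arcsin\mathcal V,
\end{equation}
which is $2N$ for full contrast and area $N\pi$. By Jensen's inequality, the Cram\'er--Rao variance $1/F$ of any sequence, averaged over $\phi$, is at least $(\pi/2\mathcal A)^2$. Its worst-case value is no smaller. The gear attains this variance at every angle.

The bound is also sharp for every allowance $(A_+,A_0,A_-)$ made of integer multiples of $\pi$. By symmetry take $A_+\ge A_-$, and use $q=+1$ for all even-numbered pulses. Among the odd-numbered pulses, use $q=-1$ for $m_-=A_-/\pi$ and $q=0$ for $m_0=\min(A_+-A_-,A_0)/\pi$. This stays within the allowance, and Eq.~(\ref{eq:phase}) gives $\Phi=(4m_-+2m_0)\phi=2\mathcal A\phi/\pi$.

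Finally, the gear is the fastest sequence for microwaves polarized in the plane of rotation with peak field $(|b_{+1}|+|b_{-1}|)/\sqrt2\le B_\text{max}$. Here $A_0=0$, so $G$ full-contrast fringes require both $A_+$ and $A_-$ to be at least $\pi G/4$. Since $\sqrt2\gamma B_\text{max}T\ge A_+/|d_{+1}|+A_-/|d_{-1}|$, Eq.~(\ref{eq:d}) gives
\begin{equation}
T\ge\frac{\pi G}{\sqrt2\,\gamma B_\text{max}\sin^2\theta}.
\end{equation}
A gear with back-to-back pulses at full amplitude achieves equality.

The experiment of Ref.~\cite{wood} used $\theta=54.7^\circ$, $T=100\,\mu$s, $\omega_rT=120^\circ$ and Rabi frequencies of $1$--$6\,$MHz. Pulses of that strength fit into a gear with $N=100$, and circularly polarized driving of NV centers is an established technique~\cite{alegre,mrozek}. Such a gear would show 200 fringes per revolution. In the short-pulse limit, the $120^\circ$ turn would produce a phase of $209\,$rad, against less than $10\,$rad for any echo train with fixed linear polarization. The phase due to a transverse field would be smaller than in a single echo by $\tan(\pi/6)/\tan(\pi/300)\approx55$. Polarization purity remains a systematic error. If unwanted channels contribute at most a fraction $\eta<1$ of the wanted coupling, each $\psi_j$ moves by at most $\arcsin\eta$. For calibrated pulse areas the inferred angle moves by no more than this, and the number of phase cycles per revolution is unchanged.

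These are predictions of the two-level model in Eq.~(\ref{eq:H}) and await experimental test. As in Ref.~\cite{wood}, the angle is measured relative to the microwave antennas, so the device is not an inertial gyroscope. The optimality concerns a single fixed sequence. Tuning to a nearly known angle, varying the sequence between runs, or adding ancillas can improve the precision, though the Heisenberg bound limits the improvement to a factor $\pi/2$ at equal area per run. Within this scope, the rotational phase of a spin is set by the pulse area applied to it, with a best gain of exactly two per $\pi$ of area. The gear may be useful for reading out the angle and rate of levitated diamonds~\cite{jin} in poorly controlled magnetic fields. Because it entangles the spin with many quanta of mechanical angular momentum, it may also serve as a beam splitter for rotational matter-wave interferometry~\cite{rusconi}.

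\section*{Supplementary Material}

\emph{Derivation of Eq.~(\ref{eq:phase}).} A short pulse of area $A$ and phase $\psi$ acts as $\cos(A/2)-i\sin(A/2)(e^{i\psi}|e\rangle\langle g|+\text{H.c.})$. Between pulses the state is $(|g\rangle-ie^{i\chi}|e\rangle)/\sqrt2$ up to a global phase. The first pulse sets $\chi=\psi_0$, free evolution subtracts $\int\Delta\,dt$ from $\chi$, and the $j$th $\pi$ pulse maps $\chi-\psi_j$ to $\pi-(\chi-\psi_j)$. For even $N$, induction gives $\chi-\psi_N=\pi-\Phi$ modulo $2\pi$ just before the last pulse. That pulse yields $P=\sin^2[(\chi-\psi_N)/2]=\cos^2(\Phi/2)$.

\emph{Imperfect pulses.} Let $\Omega_{\pm1}=E_\pm(t)e^{\mp i\alpha}$ with $E_\pm$ real, and $\Omega_0=0$. Pulses of the same helicity are identical and symmetric in time, but have arbitrary shape and area. The opening and closing pulses are the second and first halves of a $q=+1$ pulse, so $E_\pm(T-t)=E_\pm(t)$.

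Suppose that $\Delta(T-t)=\Delta(t)$ and that $\xi(t)-\xi_c$ is odd about $T/2$, as it is for uniform rotation at any rate. In the basis $(e,g)$ we then have $H(T-t;\xi_c)^{\mathsf T}=H(t;-\xi_c)$. Transposition reverses time ordering, so $U(\xi_c)^{\mathsf T}=U(-\xi_c)$ and $P$ is exactly even in $\xi_c$. A static transverse field can break this symmetry, but it can be removed separately. Starting half a turn later reverses that field in the crystal frame, and otherwise only conjugates $H$ by $\sigma_z$. The mean of the two signals thus has no term odd in $B_\perp$, whatever the pulse errors.

For constant $\Delta$ and $\xi$ we have $U=U_2^{N/2}$, where $U_2$ is the propagator of one echo. Let $R_\pm$ be the propagator over one pulse spacing, centered on a pulse of helicity $\pm$. At $\xi=0$ it is a symmetric $SU(2)$ matrix, by the same transposition argument. Hence
\begin{equation}
R_\pm=\begin{pmatrix}u_\pm&-iv_\pm e^{\pm i\xi}\\-iv_\pm e^{\mp i\xi}&u_\pm^*\end{pmatrix},
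\end{equation}
with $v_\pm$ real and $|u_\pm|^2=1-v_\pm^2\le p$. Cyclicity gives $\Tr U_2=\Tr R_+R_-=2\cos\lambda$, where
\begin{equation}
\cos\lambda=a-v_+v_-\cos2\xi,\qquad a=\mathrm{Re}(u_+u_-).
\end{equation}
The identity $U_2^m\sin\lambda=U_2\sin m\lambda-\sin(m-1)\lambda$ now yields Eq.~(\ref{eq:finite}), with
\begin{equation}
C=|\langle e|U_2|g\rangle|^2/\sin^2\lambda\ge|\langle e|U_2|g\rangle|^2 .
\end{equation}
At $\xi=\pm\pi/4$ we have $|\lambda'|=2|v_+v_-|/\sqrt{1-a^2}$. This lies between $2(1-p)$ and $2$, because $|v_+v_-|\ge1-p$ and, by the Cauchy--Schwarz inequality, $|a|+|v_+v_-|\le1$. Since $|a|\le p$, the phase $N\lambda$ at these points differs from its ideal value by at most $N\arcsin p$. Errors that vary from run to run therefore preserve the fringes when $Np\ll1$.

\emph{Proof of Eq.~(\ref{eq:lower}).} The Dyson series shows that $P$ is real analytic in $\phi$. If $P$ is constant then $L=0$ and there is nothing to prove. Otherwise $P'$ has finitely many zeros, which include all points where $P$ is $0$ or $1$. Away from them, $W$ has distinct eigenvalues, $\Lambda$ is smooth and $\Lambda'\ne0$.

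Take finitely many disjoint closed arcs $I$ that avoid these zeros, and numbers $0<\mu_I<\min_I|\Lambda'|$. The lower Riemann sum $\sum_I\mu_I|I|$ can be made as close to $L$ as we wish. On each arc choose the sign of $\beta=\pm\Lambda$ so that $\beta'>\mu_I$, and a smooth unit eigenvector $w(\phi)$ with $Ww=e^{i\beta}w$. Fix $\varepsilon>0$ smaller than every $\mu_I$ and every $\min_I\beta'-\mu_I$. Consider the functions
\begin{equation}
\zeta_{I,k}(\phi)=|I|^{-1/2}\,\mathbf 1_I(\phi)\,e^{-ik\phi}w(\phi),
\end{equation}
where $\mathbf 1_I$ is the indicator of $I$, and $k$ runs over the multiples of $2\pi/|I|$ in $[\varepsilon n,\mu_In]$. They are orthonormal, and their number is
\begin{equation}
\nu_n=\frac{n}{2\pi}\sum_I(\mu_I-\varepsilon)|I|+O(1).
\end{equation}

Up to normalization, the $\ell$th Fourier coefficients of $\zeta$ and of $W^n\zeta=e^{in\beta}\zeta$ have the form $\int_Ie^{i\Theta}w\,d\phi$. For $\zeta$ and $\ell\ge0$, we have $|\Theta'|=k+\ell$. For $W^n\zeta$ and $\ell<0$, we have $\Theta'=n\beta'-k+|\ell|$. In both cases $|\Theta'|\ge\varepsilon n+|\ell|$ and $\Theta''=O(n)$. One integration by parts gives
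\begin{align}
\Big\|\int_Ie^{i\Theta}w\,d\phi\Big\|&\le\frac{2}{\min_I|\Theta'|}+\int_I\Big(\frac{\|w'\|}{|\Theta'|}+\frac{|\Theta''|}{\Theta'^2}\Big)d\phi\nonumber\\
&\le\frac{c}{\varepsilon n+|\ell|},
\end{align}
with $c$ independent of $n$, $k$ and $\ell$. Summing the squares over $\ell$ shows that $\|\Pi\zeta\|$ and $\|\bar\Pi W^n\zeta\|$ are both $O(n^{-1/2})$, uniformly in $I$ and $k$.

The vectors $\tilde\zeta=W^n\zeta$ are orthonormal as well. At the final time $Q=W^n\bar\Pi W^{-n}$, so
\begin{align}
\langle\tilde\zeta|X_n|\tilde\zeta\rangle^{1/2}=\|Q\Pi\tilde\zeta\|&\ge\|\bar\Pi\zeta\|-\|\bar\Pi\tilde\zeta\|\nonumber\\
&=1-O(n^{-1/2}).
\end{align}
By Ky Fan's principle~\cite{fan}, the sum of the $\nu$ largest eigenvalues of a positive compact operator is at least the sum of its expectation values in any $\nu$ orthonormal vectors. The $\nu_n$ largest eigenvalues of $X_n$ therefore have mean $1-O(n^{-1/2})$. On $[0,1]$ we have $h\ge0$ and $h(s)\ge h(1)-(1-s)\max h'$. Consequently
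\begin{equation}
\Tr h(X_n)\ge\nu_n\big[h(1)-O(n^{-1/2})\big].
\end{equation}
Divide by $n$ and let $n\to\infty$. Then let $\varepsilon\to0$ and $\sum_I\mu_I|I|\to L$. This proves Eq.~(\ref{eq:lower}).

\end{document}
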